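# The Replica Formula for General MIMO Channels with Arbitrary Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic approximations of the mutual information of large multiple-input multiple-output (MIMO) channels now cover arbitrary Gaussian fading correlation, but only for Gaussian inputs, where the mutual information is a log-determinant. For constellations and codes, the available formulas come from the replica method, and their proofs rely on independence or invariance properties of the channel matrix. This paper proves a replica formula for every Rayleigh channel whose vectorized form has a covariance of bounded norm, and for every input distribution obeying a peak power constraint. The formula expresses the ergodic mutual information through non-fading Gaussian channels and a minimization over one positive definite matrix. Its error is $O(n^{79/80})$ for $n$ antennas, uniformly over the correlation and the input. For independent symbols it reduces to a pair of matrix-valued self-consistent equations, which confirms the replica predictions for Kronecker and jointly correlated channels. For dependent symbols the usual form of the replica formula can fail, and we give the correct one. The proof rests on an exact identity: for every input, the posterior covariance obeys the same integration by parts formula as a resolvent.

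**Index Terms:** MIMO, mutual information, replica formula, general Gaussian matrices, finite-alphabet inputs.

## I. Introduction

Distributed, holographic and heterogeneous arrays produce fading correlations that fit none of the classical channel models. Zhuang, Tang, Zhang, Xu and Song [1] therefore proposed to treat all Rayleigh channels at once, by letting the vectorized channel have an arbitrary covariance. They obtained a deterministic approximation of the ergodic mutual information (EMI) in this generality.

Their result, like the random matrix theory behind it, concerns Gaussian signaling. Actual transmitters use finite constellations, peak-limited waveforms and codes. The EMI is then no longer a function of the singular values of the channel, and it can undergo first-order phase transitions. This paper determines it to leading order for arbitrary correlation and arbitrary peak-limited inputs.

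### A. Related Work

*Gaussian inputs:* Deterministic equivalents were established for Kronecker channels in [2] and for variance profiles in [3]. General covariances are treated in [1] and, at the level of resolvents, by the intrinsic freeness theory of [4].

*Replica predictions:* Tanaka [5] and Guo and Verdú [6] computed the EMI of i.i.d. channels with non-Gaussian symbols by the non-rigorous replica method. The computation was extended to correlated arrays in [7], [8] and to jointly correlated channels in [9], where it is used for precoder design. Reeves [10] proposed a formula for structured, non-product signals.

*Rigorous results:* For i.i.d. Gaussian matrices and i.i.d. symbols, the formula was proved by Reeves and Pfister [11] and by Barbier, Macris, Dia and Krzakala [12]. Later work covers nonlinear outputs [13], certain products with an i.i.d. factor [14], multilayer models [15], and rotationally invariant matrices at high temperature [16]. To our knowledge, no previous proof allows arbitrary dependence among the channel entries, and none allows an arbitrary input law.

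*Proof techniques:* Three known ideas are used here.

- A weak side channel makes the posterior covariance small [17], [18].
- The input and output estimation errors are linked by a cavity relation, proved for i.i.d. matrices in [11], [12].
- Such a relation can be integrated by adaptive interpolation [19], or viewed as a Hamilton–Jacobi equation with a concave solution [20].

The new obstacles are that no row of the channel can be removed independently of the others, and that the order parameter is a matrix of growing dimension.

### B. Contributions

1. We prove a formula for the EMI of every Rayleigh channel with bounded covariance and every peak-limited input (Theorem 1). The error bound is non-asymptotic and holds at phase transitions too.
2. For independent symbols, we reduce the formula to self-consistent equations that extend those of [1] (Theorem 2). This proves the replica predictions for the standard correlated Rayleigh models.
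3. We derive an exact identity for the posterior covariance, and from it the cavity relation for arbitrary correlation and input (Lemma 3 and Proposition 1).
4. We apply the results to distributed, reciprocal and block-fading channels, to constrained capacity, and to arbitrary codebooks.

*Paper Outline:* Section II describes the model, Section III states the results, Section IV gives applications, and Section V concludes. The proofs are in the appendices.

*Notation:* The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. For real matrices, $\langle X,Y\rangle=\operatorname{Tr}X^\top Y$. We write $\mathrm{KL}$ for relative entropy and $\mathrm{Ent}$ for Shannon entropy. Logarithms are natural. The letter $K$ denotes a constant that depends only on the parameter $\kappa$ below and may change from line to line.

## II. System Model

The system has $M$ transmit and $N$ receive antennas:
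$$y=Hx+z,\qquad \mathrm{Vec}(H)\sim\mathcal{CN}(0,C/M),\qquad z\sim\mathcal{CN}(0,\sigma^2I_N). \tag{1}$$
The input $x$ has law $P$, the variables $x,H,z$ are independent, and the receiver knows $H$. The EMI is $\mathcal I(P)=I(x;y\mid H)$. Put $n=2\max(N,M)$.

**Assumption 1.** For some $\kappa\ge1$, we have $n\|C\|\le\kappa M\sigma^2$.

**Assumption 2.** The input satisfies $\|x\|^2\le M$ almost surely.

At fixed $\sigma^2$, Assumption 1 follows from Assumptions 1 and 2 of [1]. The matrix $C$ may be singular, and the entries of $x$ may be dependent.

As in [1], the correlation enters through the maps
$$\mathcal L(X)=\mathbb E[H^HXH],\qquad \widetilde{\mathcal L}(Y)=\mathbb E[HYH^H].$$
For $S\succeq0$, consider the non-fading channel $\tilde y=S^{1/2}x+w$ with $w\sim\mathcal{CN}(0,I_M)$. Define
$$j_P(x,S)=\mathrm{KL}\big(P_{\tilde y\mid x}\,\|\,P_{\tilde y}\big),\qquad \mathcal J_P(S)=\mathbb E\,j_P(x,S)=I(x;\tilde y),$$
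and let $\mathsf M_P(S)$ be the minimum mean-square error (MMSE) matrix of $x$ given $\tilde y$. For an $N\times N$ matrix $G\succ0$, let
$$\mathsf D(G)=\operatorname{Tr}G-\log\det G-N .$$

## III. Main Results

### A. Deterministic Approximation for Arbitrary Inputs

**Theorem 1.** Under Assumptions 1 and 2,
$$\big|\mathcal I(P)-\overline{\mathcal I}(P)\big|\le Kn^{79/80},$$
where
$$\overline{\mathcal I}(P)=\mathbb E_{x\sim P}\min_{0\prec G\preceq I}\Big\{j_P\big(x,\sigma^{-2}\mathcal L(G)\big)+\mathsf D(G)\Big\}. \tag{2}$$

*Proof:* See Appendix C.

The approximation involves no fading and depends on the correlation only through $\mathcal L$. The constant $K$ is the same for all $C$ and $P$.

**Remark 1 (Order of expectation and minimum).** The usual replica formula has the expectation inside the minimum. That form cannot hold for all inputs. If the transmitter is silenced with probability $1/2$, then the EMI is halved, up to $\log 2$. The usual form halves only its first term, whereas (2) halves both.

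The same approximation holds for individual channel realizations. Let $\mathcal I(P;H)$ be the mutual information for a fixed $H$.

**Corollary 1.** Under Assumptions 1 and 2, for every $a>0$,
$$\mathbb P\Big(\big|\mathcal I(P;H)-\overline{\mathcal I}(P)\big|>Kn^{79/80}+a\Big)\le2e^{-a^2/(2\kappa n)}.$$

*Proof:* See Appendix D.

### B. Independent Symbols

**Theorem 2.** Let Assumption 1 hold, and let the entries of $x$ be independent with $|x_i|\le1$. Then
$$\mathcal I(P)=\min_{0\prec G\preceq I}\Big\{\mathcal J_P\big(\sigma^{-2}\mathcal L(G)\big)+\mathsf D(G)\Big\}+O(n^{79/80}), \tag{3}$$
with an implied constant depending only on $\kappa$. Every minimizer solves
$$G=\big[I+\sigma^{-2}\widetilde{\mathcal L}(E)\big]^{-1},\qquad E=\mathsf M_P\big(\sigma^{-2}\mathcal L(G)\big). \tag{4}$$

*Proof:* See Appendix D.

System (4) can have several solutions. The theorem shows that the one with the smallest value in (3) gives the EMI.

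**Remark 2 (Relation to [1]).** For a standard Gaussian input, $\mathcal J_P(S)=\log\det(I+S)$ and $\mathsf M_P(S)=(I+S)^{-1}$. With $T=G/\sigma^2$ and $\widetilde T=E/\sigma^2$, (4) becomes the self-consistent system of [1], and the objective in (3) becomes its EMI approximation. For that input, the error bound in [1] is much sharper than ours.

### C. Formulas for Structured Channel Models

Here the symbols are as in Theorem 2, and $i_k(\gamma)$ denotes the mutual information of $x_k$ over a scalar Gaussian channel with gain $\sqrt\gamma$.

*1) Independent columns:* If column $k$ has covariance $R_k/M$, then $\mathcal L(G)$ is diagonal. The minimum in (3) becomes
$$\min_G\ \sum_{k=1}^M i_k\Big(\frac{\operatorname{Tr}R_kG}{M\sigma^2}\Big)+\mathsf D(G).$$
For $R_k=I$ the minimizer is scalar, and we recover the formula of [5], [6].

*2) Kronecker model:* Let $H=R^{1/2}Z\widetilde R^{1/2}$, where $Z$ has i.i.d. entries of variance $1/M$. Then $\mathcal L(G)=M^{-1}\operatorname{Tr}(RG)\widetilde R$. The fading channel thus reduces to the fixed channel $\widetilde R^{1/2}$ at one effective signal-to-noise ratio (SNR), as predicted in [7], [8].

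*3) Jointly correlated model:* Let $H=U_r(\Sigma\odot Z)U_t^H$ with $U_r,U_t$ unitary. By Hadamard's inequality, we may take $G=U_r\operatorname{diag}(g)U_r^H$. The minimum becomes
$$\min_{g\in(0,1]^N}\ \mathcal J_P\big(U_t\operatorname{diag}(\gamma)U_t^H\big)+\sum_{i=1}^N(g_i-1-\log g_i),\qquad \gamma_k=\frac{\sum_i|\Sigma_{ik}|^2g_i}{M\sigma^2}.$$
This is the single-user form of the prediction in [9].

## IV. Applications to Specific MIMO Systems

### A. Distributed Downlink

Consider the downlink of [1, Sec. IV-A]. One array has a Kronecker channel with correlations $R_0$ and $\widetilde R$, and $L$ single antennas have receive correlations $R_1,\dots,R_L$. Let all symbols be independent, and let $P_0$ be the law of the array's input. Theorem 2 gives
$$\mathcal I(P)=\min_G\Big\{\mathcal J_{P_0}(\gamma_0\widetilde R)+\sum_{k=1}^Li_k(\gamma_k)+\mathsf D(G)\Big\}+O(n^{79/80}),\qquad\gamma_k=\frac{\operatorname{Tr}R_kG}{M\sigma^2}.$$

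### B. Reciprocal and Block-Fading Channels

The reciprocal channel $H=(Z+Z^\top)/\sqrt2$ has neither independent rows nor independent columns. Here $\mathcal L(G)=(\operatorname{Tr}(G)I+G^\top)/M$. The second term changes $\mathcal J_P$ by $O(1)$, so for independent symbols the i.i.d. formula holds for this channel too.

A channel that stays constant for $B$ uses is the Gaussian channel $I_B\otimes H$. It satisfies Assumption 1 with $B^2\kappa$ in place of $\kappa$. Theorem 1 therefore covers every space-time input of fixed block length.

### C. Constrained Inputs and Codes

Theorem 1 is uniform in $P$. For any family $\mathcal P$ of inputs satisfying Assumption 2, it follows that
$$\Big|\sup_{P\in\mathcal P}\mathcal I(P)-\sup_{P\in\mathcal P}\overline{\mathcal I}(P)\Big|\le Kn^{79/80}.$$
This covers per-antenna peak constraints, constant-envelope signaling and finite alphabets. A precoder of bounded norm can be absorbed into $C$. Hence maximizing (3) over such precoders is optimal up to $O(n^{79/80})$.

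Now let $P$ be uniform on any codebook, and let $h(x,S)=\mathbb E[-\log P(x\mid\tilde y)\mid x]$ be the equivocation of the codeword $x$ on the non-fading channel. Theorem 1 gives
$$\mathrm{Ent}(x\mid y,H)=\mathbb E_x\max_{0\prec G\preceq I}\Big\{h\big(x,\sigma^{-2}\mathcal L(G)\big)-\mathsf D(G)\Big\}+O(n^{79/80}).$$
To leading order, the equivocation of a code under correlated fading is thus determined by its equivocation without fading.

## V. Conclusion

We have determined the leading order of the EMI of Rayleigh MIMO channels with arbitrary bounded correlation and arbitrary peak-limited inputs. The exponent $79/80$ has not been optimized, and $K$ grows with the SNR. The proof uses the symmetry $H\mapsto-H$, so it does not cover a line-of-sight component. That case, nonlinear receivers, and the true order of the error are not settled here.

## Appendix A: Mathematical Tools

### A. Reduction to a Real Model

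Replace $x$ by $\sqrt2(\Re x,\Im x)$, and replace $H$ by the real matrix representing $H/\sigma$. The channel becomes $y=Hx+w$, where $w$ is standard real Gaussian, $\|x\|^2\le n$, and $H$ has at most $n$ rows and columns. Write $H=\sum_lg_lB_l$ with independent standard real Gaussians $g_l$. Assumption 1 gives
$$\mathbb E\langle H,X\rangle^2\le\frac\kappa n\|X\|_F^2\quad\text{for all }X. \tag{5}$$

In all appendices, $j_P$, $\mathcal J_P$ and $\mathsf M_P$ refer to real channels, and
$$\mathcal L(X)=\mathbb E[H^\top XH],\quad\widetilde{\mathcal L}(X)=\mathbb E[HXH^\top],\quad\mathcal R(X)=\mathbb E[HX^\top H],$$
$$\mathsf D(G)=\tfrac12\operatorname{Tr}(G-\log G-I).$$
We prove (2) and (3) in this setting, with $\sigma=1$ and $G$ real symmetric.

This implies the complex statements. Let $\mathsf J$ represent multiplication by $\sqrt{-1}$. By circular symmetry of the channel, replacing $G$ with $(G+\mathsf J^\top G\mathsf J)/2$ leaves $\mathcal L(G)$ unchanged. By convexity, it does not increase $\mathsf D(G)$. The new matrix represents a Hermitian one, for which the real and complex definitions agree.

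Inequality (5) implies $\mathcal L(I)\preceq\kappa I$, and $\|\sum_la_lB_l\|_F^2\le\kappa/n$ for every unit vector $a$. It also shows that adding an independent centered Gaussian matrix turns $H$ into an i.i.d. matrix of variance $\kappa/n$. Hence $\mathbb E\|H\|\le2\sqrt\kappa$, and Gaussian concentration gives
$$\mathbb P\big(\|H\|>\sqrt\kappa(2+a)\big)\le e^{-na^2/2}. \tag{6}$$

### B. Results on Gaussian Channels

We use the following facts from [21], [22]. The channel $Ax+w$ has mutual information $\mathcal J_P(A^\top A)$. The function $\mathcal J_P$ is concave on $\{S\succeq0\}$. If $V$ is the posterior covariance at SNR matrix $S+tI$, then
$$\nabla\mathcal J_P=\tfrac12\mathsf M_P,\qquad\frac{d}{dt}\operatorname{Tr}\mathsf M_P(S+tI)=-\mathbb E\|V\|_F^2. \tag{7}$$
In particular, $0\le\mathcal J_P(S+S')-\mathcal J_P(S)\le n\|S'\|/2$ for $S'\succeq0$.

A *label* is a finite-valued function $U$ of $x$. We write $P_U$ for the conditional law of $x$ given $U$. The chain rule gives
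$$\mathbb E\mathcal J_{P_U}(S)\le\mathcal J_P(S)\le\mathbb E\mathcal J_{P_U}(S)+\mathrm{Ent}(U). \tag{8}$$
The difference $\mathbb E[j_P(x,S)\mid U=u]-\mathcal J_{P_u}(S)$ is the relative entropy between the output laws of $P_u$ and $P$. By data processing,
$$0\le\mathbb E[j_P(x,S)\mid U=u]-\mathcal J_{P_u}(S)\le\log\frac1{\mathbb P(U=u)}. \tag{9}$$

Finally,
$$j_P(x,S)=-\mathbb E_w\log\int e^{-\frac12(x-x')^\top S(x-x')-w^\top S^{1/2}(x-x')}P(dx'). \tag{10}$$
Since $\|S^{1/2}-S'^{1/2}\|\le\|S-S'\|^{1/2}$, it follows that
$$|j_P(x,S)-j_P(x,S')|\le4n\|S-S'\|^{1/2}\quad\text{whenever }\|S-S'\|\le1. \tag{11}$$

### C. Results on the Covariance Maps

The first lemma shows that only a few linear statistics of a matrix matter for $\widetilde{\mathcal L}$ and $\mathcal R$.

**Lemma 1.** Let $\mathcal T\in\{\widetilde{\mathcal L},\mathcal R\}$ and $\eta>0$. There are at most $\kappa^2/\eta^2$ matrices $\Gamma_k$, with $\|\Gamma_k\|\le1$, such that for all $X,Y$,
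$$|\langle\mathcal T(X),Y\rangle|\le\eta\|X\|_F\|Y\|_F+\frac{\kappa^2\|Y\|_*}{\eta n}\sum_k|\langle\Gamma_k,X\rangle|.$$

*Proof:* Take a singular value decomposition $\mathcal T=\sum_k\tau_kA_k\langle Q_k,\cdot\rangle$ with respect to the Frobenius inner product. The entries of $\mathcal T$ are a rearrangement of those of the covariance of $\mathrm{Vec}(H)$, so $\sum_k\tau_k^2\le\kappa^2$.

For rank-one $X$ and $Y$, (5) and the Cauchy–Schwarz inequality give $|\langle\mathcal T(X),Y\rangle|\le(\kappa/n)\|X\|_*\|Y\|_*$. This extends to all $X,Y$ by linearity. Since $\|\cdot\|_*\le\sqrt n\|\cdot\|_F$, both $\tau_k\|A_k\|$ and $\tau_k\|Q_k\|$ are at most $\kappa/\sqrt n$.

For $\tau_k>\eta$, set $\Gamma_k=\tau_k\sqrt n\,Q_k/\kappa$ and use $|\langle A_k,Y\rangle|\le\|A_k\|\|Y\|_*$. The remaining terms contribute at most $\eta\|X\|_F\|Y\|_F$. ∎

**Lemma 2.** There is a finite set $\mathcal G\subset\{0\prec G\preceq I\}$ with $\log|\mathcal G|\le K\sqrt n\log n$ and the following property. For every $0\prec G\preceq I$, some $G'\in\mathcal G$ satisfies
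$$\|\mathcal L(G)-\mathcal L(G')\|\le n^{-1/4},\qquad\mathsf D(G')\le\mathsf D(G).$$

*Proof:* Let $\Xi=\sum_a\xi_aE_a$, where $(E_a)$ is an orthonormal basis of the symmetric matrices and the $\xi_a$ are independent standard Gaussians. For a unit vector $b$, (5) gives
$$\sum_a\|\mathcal L(E_a)b\|^2\le\sum_i\big\|\mathbb E[(Hb)_iH]\big\|_F^2\le\kappa^2/n.$$
The matrix Gaussian series bound $\mathbb E\|\sum\xi_aA_a\|\le(2\|\sum A_a^2\|\log2n)^{1/2}$ [23] then yields $(\mathbb E\|\mathcal L(\Xi)\|)^2\le2\kappa^2\log(2n)/n$.

The dual Sudakov inequality [24, Sec. 3.3] covers a Euclidean ball of radius $R$ by at most $\exp(c_0R^2(\mathbb E\,p(\Xi))^2/\eta^2)$ closed balls of radius $\eta$ in any seminorm $p$, where $c_0$ is universal. Apply it with $p=\|\mathcal L(\cdot)\|$, $R=\sqrt n$ and $\eta=n^{-1/4}/2$. In each ball that meets $\{0\prec G\preceq I\}$, select a minimizer of $\mathsf D$ over the intersection. ∎

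By (11), restricting the minimum in (2) to $\mathcal G$ increases it by at most $4n^{7/8}$.

## Appendix B: The Posterior Covariance

In this appendix the receiver observes
$$\mathcal Y=(H,y,y'),\qquad y=Hx+w,\qquad y'=S^{1/2}x+w',$$
where $0\preceq S\preceq2\kappa I$ and $w'$ is an independent standard Gaussian vector. Define
$$m=\mathbb E[x\mid\mathcal Y],\quad V=\mathrm{Cov}(x\mid\mathcal Y),\quad r=y-Hm,\quad\Lambda=HV,\quad W=I-HVH^\top.$$
Differentiating the posterior gives $\nabla_ym=\Lambda^\top$ and $\nabla_yr=W$. Since $x$ is bounded, all derivatives below grow at most polynomially in the Gaussian variables, which justifies integration by parts.

Let $\rho=1+\|H\|+\|r\|/\sqrt n$. We have $\|r\|\le\|w\|+2\sqrt n\|H\|$. By (6), $\rho$ has bounded moments and exceeds a constant $K$ with probability at most $2e^{-n}$. Hence
$$\mathbb E[\rho^4X]\le K(\mathbb EX+1)\quad\text{whenever }0\le X\le(4n\rho)^2. \tag{12}$$

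### A. An Exact Identity

**Lemma 3.** For every input law,
$$\mathbb E[HVH^\top]=\mathbb E\big[\widetilde{\mathcal L}(V)W\big]-\mathbb E\big[\mathcal R(\Lambda)\Lambda^\top\big].$$

*Proof:* Let $\partial_l$ be the derivative in $g_l$ at fixed $(y,y')$. From $w=r+H(m-x)$ we obtain
$$\mathbb E[HVH^\top]=\mathbb E[H(m-x)w^\top],\qquad\mathbb E[w\mid\mathcal Y]=r,\qquad\mathbb E[xw^\top\mid\mathcal Y]=mr^\top-\Lambda^\top.$$
Integrate by parts in $g_l$ at fixed $(x,w,w')$. Then $y$ moves in the direction $B_lx$, so
$$\begin{aligned}\mathbb E[HVH^\top]&=\sum_lB_l\,\mathbb E\big[(\partial_lm+\Lambda^\top B_lx)w^\top\big]\\&=\sum_lB_l\,\mathbb E\big[(\partial_lm+\Lambda^\top B_lm)r^\top\big]-\mathbb E[\mathcal R(\Lambda)\Lambda^\top].\end{aligned} \tag{13}$$
Differentiating the posterior gives $\partial_lm=\mathbb E[(x-m)\,w^\top B_lx\mid\mathcal Y]$. Now integrate by parts in $w$:
$$\begin{aligned}\mathbb E[(\partial_lm)r^\top]&=\mathbb E\big[(w^\top B_lx)(x-m)r^\top\big]\\&=\mathbb E\big[-\Lambda^\top B_lx\,r^\top+(x-m)x^\top B_l^\top W\big]\\&=\mathbb E\big[-\Lambda^\top B_lm\,r^\top+VB_l^\top W\big].\end{aligned}$$
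Substituting this into (13) proves the lemma. ∎

For a standard Gaussian input and $S=0$, we have $V=(I+H^\top H)^{-1}$, and Lemma 3 is the familiar resolvent identity.

### B. Concentration Given the Input

**Lemma 4.** Let $\Gamma$ be deterministic with $\|\Gamma\|\le1$. Let $\varphi=(x-m)^\top A(x-m)$, where $A=\Gamma$ or $A=\Gamma^\top H$. Then
$$\mathbb E\big|\varphi-\mathbb E[\varphi\mid x]\big|\le K\Big(\sqrt n+\big(\mathbb E\|V\|_F^2\big)^{3/4}\Big).$$
If $A=\Gamma^\top H$, then $\mathbb E[\varphi\mid x]=0$.

*Proof:* Given $x$, the variable $\varphi$ is a smooth function of the standard Gaussian vector $(g,w,w')$. We use Pisier's inequality [25], which states that $\mathbb E|F-\mathbb EF|\le\sqrt{\pi/2}\,\mathbb E\|\nabla F\|$ for such a function $F$.

Fix a unit direction $(\dot g,\dot w,\dot w')$ and put $\dot H=\sum_l\dot g_lB_l$, so that $\|\dot H\|_F^2\le\kappa/n$. The posterior log-weight of a point $x'=m+d$ is
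$$-\tfrac12\|w+H(x-x')\|^2-\tfrac12\|w'+S^{1/2}(x-x')\|^2.$$
Up to terms independent of $x'$, its derivative in this direction is
$$\ell(d)=d^\top H^\top\dot w+d^\top S^{1/2}\dot w'+r^\top\dot Hd+d^\top H^\top\dot H(x-m)-d^\top H^\top\dot Hd.$$
Each of the four linear terms has posterior variance at most $K\rho^2\|V\|$. Since $\|d\|^2\le4n$, the last term has posterior second moment at most
$$4n\|H\|^2\operatorname{Tr}(\dot H^\top\dot HV)\le4\kappa\|H\|^2\|V\|.$$
The derivative $\dot m$ is the posterior covariance of $d$ with $\ell(d)$. Hence $|a^\top\dot m|\le K\rho\,(a^\top Va)^{1/2}\|V\|^{1/2}$ for every vector $a$.

Take $a=(A+A^\top)(x-m)$. The explicit dependence of $A$ on $H$ adds at most $4\sqrt{\kappa n}$ to the derivative of $\varphi$. These bounds are uniform in the direction, so
$$\|\nabla\varphi\|\le K\rho\,(a^\top Va)^{1/2}\|V\|^{1/2}+K\sqrt n.$$
Moreover, $\mathbb E[a^\top Va\mid\mathcal Y]\le4\|A\|^2\|V\|_F^2$. Therefore
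$$\mathbb E\|\nabla\varphi\|\le K\,\mathbb E\big[\rho^2\|V\|_F^{3/2}\big]+K\sqrt n,$$
and Hölder's inequality gives the first claim.

The map $(H,w)\mapsto(-H,-w)$ preserves the joint law and leaves $m$ unchanged. It reverses the sign of $\varphi$ when $A=\Gamma^\top H$, which proves the second claim. ∎

### C. The Cavity Relation

From now on, $\epsilon=n^{-1/36}$.

**Proposition 1.** For every $P$ and every $0\preceq S\preceq\kappa I$, there are $t\in[0,\epsilon]$ and a label $U$ with $\mathrm{Ent}(U)\le K\epsilon n$ that have the following property. Let $V$ be the posterior covariance when the side channel has SNR matrix $S+tI$ and the receiver also knows $U$. Put
$$\overline V_U=\mathbb E[V\mid U],\qquad T_U=\widetilde{\mathcal L}(\overline V_U).$$
Then
$$\mathbb E\Big|\,\mathbb E[\operatorname{Tr}HVH^\top\mid U]-\operatorname{Tr}T_U(I+T_U)^{-1}\Big|\le K\epsilon n.$$

*Proof:* Put $\eta=\epsilon^2$, $\gamma=\epsilon^{14}$ and $\lambda=\gamma\epsilon$. Realize the additional SNR $tI$ by observing the process $t'x+\beta_{t'}$ for $t'\le t$, where $\beta$ is a Brownian motion. The observations then increase with $t$. Let $m_t$ be the posterior mean without a label, and let $e(t)=\mathbb E\|x-m_t\|^2$.

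*Step 1: Choice of the label.* The function $e$ is nonincreasing and $e(0)\le n$. Hence some interval $[t_0,t_0+\lambda]\subset[0,\epsilon]$ satisfies
$$e(t_0)-e(t_0+\lambda)\le2\gamma n.$$
Let $\Gamma_k$ be the matrices given by Lemma 1 for $\widetilde{\mathcal L}$, and define
$$\phi_k(x)=\mathbb E\big[(x-m_{t_0})^\top\Gamma_k(x-m_{t_0})\mid x\big],\qquad U=(\lfloor\phi_k(x)\rfloor)_k.$$
Since $|\phi_k|\le4n$ and $\epsilon^{33}n=n^{1/12}$,
$$\mathrm{Ent}(U)\le K\epsilon^{-4}\log n\le K\gamma\lambda n\le K\epsilon n.$$

*Step 2: Choice of $t$.* Let $e_U(t)\le e(t)$ be the error when $U$ is also known. By (7) and (8), the integral of $e-e_U$ over any interval is at most $2\,\mathrm{Ent}(U)$. Thus some $t_1\in[t_0+\lambda/2,t_0+\lambda]$ satisfies $e(t_1)-e_U(t_1)\le K\gamma n$. Consequently,
$$e_U(t_0)-e_U(t_1)\le e(t_0)-e_U(t_1)\le K\gamma n.$$
By the second identity in (7), there is $t\in[t_0,t_1]$ at which the posterior given $U$ satisfies
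$$\mathbb E\|V\|_F^2\le Kn/\epsilon,\qquad\mathbb E\|m-m_{t_0}\|^2=e(t_0)-e_U(t)\le K\gamma n. \tag{14}$$
From here on, $m,V,\Lambda,W$ refer to this posterior.

*Step 3: Concentration given the label.* Let $\varphi_k=(x-m)^\top\Gamma_k(x-m)$. By (14),
$$\mathbb E\big|\mathbb E[\varphi_k\mid x]-\phi_k(x)\big|\le4\sqrt n\,\mathbb E\|m-m_{t_0}\|\le K\epsilon^7n.$$
Apply Lemma 4 to each conditional law $P_u$ and average over $u$ by Jensen's inequality. Since $(n/\epsilon)^{3/4}\le\epsilon^7n$, we obtain
$$\mathbb E\big|\varphi_k-\lfloor\phi_k(x)\rfloor\big|\le K\epsilon^7n.$$
The integer $\lfloor\phi_k(x)\rfloor$ is a function of $U$, and $\langle\Gamma_k,V\rangle$ is the posterior mean of $\varphi_k$. Hence
$$\mathbb E|\langle\Gamma_k,V-\overline V_U\rangle|\le K\epsilon^7n. \tag{15}$$
Similarly, Lemma 4 with $A=\Gamma^\top H$ gives, for every deterministic $\Gamma$ with $\|\Gamma\|\le1$,
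$$\mathbb E|\langle\Gamma,\Lambda\rangle|\le K\epsilon^7n. \tag{16}$$

*Step 4: Closing the identity.* Put $Z=(I+T_U)^{-1}$. Apply Lemma 3 conditionally on $U$, and use $HVH^\top=I-W$. This gives
$$I-(I+T_U)\,\mathbb E[W\mid U]=\mathbb E\big[\widetilde{\mathcal L}(V-\overline V_U)W-\mathcal R(\Lambda)\Lambda^\top\mid U\big].$$
Multiply by $Z$ and take the trace:
$$\mathbb E[\operatorname{Tr}HVH^\top\mid U]-\operatorname{Tr}(I-Z)=\mathbb E\big[\langle\widetilde{\mathcal L}(V-\overline V_U),ZW\rangle-\langle\mathcal R(\Lambda),Z\Lambda\rangle\mid U\big].$$
The matrices $ZW$ and $Z\Lambda$ have nuclear norm at most $\rho^2n$. By (12) and (14), all four matrices $V-\overline V_U$, $\Lambda$, $ZW$ and $Z\Lambda$ have mean squared Frobenius norm at most $Kn/\epsilon$.

Now apply Lemma 1 to both inner products, and use (12), (15) and (16). The expected absolute value of the right side is at most
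$$K\eta n/\epsilon+K\eta^{-3}\epsilon^7n\le K\epsilon n.$$
Since $I-Z=T_U(I+T_U)^{-1}$, the proof is complete. ∎

## Appendix C: Proof of Theorem 1

Define
$$f_P(s,S)=\mathbb E\,\mathcal J_P(sH^\top H+S),$$
so that $\mathcal I(P)=f_P(1,0)$. This function is jointly concave in $(s,S)$, and it satisfies the analogue of (8). We move between $s\approx0$ and $s=1$ in small steps, trading the fading channel against the side channel.

For $T\succeq0$ and $s>0$, completing the square gives
$$\mathcal H_s(T):=\operatorname{Tr}T(I+sT)^{-1}=\min_{Z=Z^\top}\Big\{\operatorname{Tr}Z^2T+s^{-1}\|I-Z\|_F^2\Big\}. \tag{17}$$
The minimum is attained at $Z=(I+sT)^{-1}$.

### A. One Step

**Lemma 5.** Let $0<\delta\le s\le1$ and $0\preceq S\preceq\kappa I$.

(a) If $Z$ is symmetric and $\delta\mathcal L(Z^2)\preceq S$, then
$$f_P\big(s+\delta,S-\delta\mathcal L(Z^2)\big)\le f_P(s,S)+\frac\delta{2s}\|I-Z\|_F^2+K\epsilon n.$$

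(b) There are a label $U$ with $\mathrm{Ent}(U)\le K\epsilon n$ and matrices $0\prec Z_U\preceq I$ such that
$$f_P(s,S)\ge\mathbb E\Big[f_{P_U}\big(s-\delta,S+\delta\mathcal L(Z_U^2)\big)+\frac\delta{2s}\|I-Z_U\|_F^2\Big]-K\epsilon n.$$

*Proof:* The matrix $\sqrt sH$ also satisfies (5), so Proposition 1 applies to it. Let $t$, $U$ and $\overline V_U$ be as given there, and put $a_U=\mathbb E[\operatorname{Tr}HVH^\top\mid U]$. Then
$$\mathbb E\big|a_U-\mathcal H_s(\widetilde{\mathcal L}(\overline V_U))\big|\le K\epsilon n/s. \tag{18}$$
The gradient of $f_{P_U}$ at $(s,S+tI)$ is $(a_U/2,\overline V_U/2)$. Concavity therefore gives, for either sign,
$$f_{P_U}\big(s\pm\delta,\,S+tI\mp\delta\mathcal L(Z^2)\big)\le f_{P_U}(s,S+tI)\pm\frac\delta2\Big(a_U-\operatorname{Tr}Z^2\widetilde{\mathcal L}(\overline V_U)\Big).$$
For (a), take the upper sign and use the inequality contained in (17). For (b), take the lower sign and $Z=Z_U=(I+s\widetilde{\mathcal L}(\overline V_U))^{-1}$, for which (17) is an equality.

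In both cases, average over $U$ and apply (18). Removing the term $tI$ costs at most $\epsilon n/2$. By (8), passing between $f_P$ and $\mathbb Ef_{P_U}$ costs at most $\mathrm{Ent}(U)$. ∎

Set $h=\sqrt\epsilon$. Use the grid $s_k=(1+h)^{k-q}$ for $0\le k\le q$, where $q$ is the least integer with $s_0\le h$. Then $q\le Kh^{-1}\log n$, and
$$q\epsilon n+hn\big(1+\log(1/s_0)\big)\le Kn^{71/72}\log n\le Kn^{79/80}. \tag{19}$$

### B. Upper Bound

Fix $0\prec G\preceq I$. Put $T=G^{-1}-I$ and $Z(s)=(I+sT)^{-1}$. Direct integration gives
$$\int_0^1Z(s)^2\,ds=G,\qquad\int_0^1\|I-Z(s)\|_F^2\,\frac{ds}s=2\mathsf D(G).$$
Let $S_k=\sum_{i=k}^{q-1}hs_i\,\mathcal L(Z(s_i)^2)$, so that $S_q=0$ and $S_k\preceq\kappa I$. Apply Lemma 5(a) at each $(s_k,S_k)$ with $\delta=hs_k$ and $Z=Z(s_k)$:
$$f_P(1,0)\le f_P(s_0,S_0)+\frac h2\sum_{k<q}\|I-Z(s_k)\|_F^2+Kq\epsilon n.$$

Since $Z(s)$ decreases in $s$, comparison with the two integrals gives
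$$S_0\preceq(1+h)\mathcal L(G),\qquad h\sum_{k<q}\|I-Z(s_k)\|_F^2\le2\mathsf D(G)+hn\log(1/s_0).$$
The first bound and (7) yield $f_P(s_0,S_0)\le\mathcal J_P(\mathcal L(G))+\kappa hn$. By (19), for every $P$ and $G$,
$$\mathcal I(P)\le\mathcal J_P(\mathcal L(G))+\mathsf D(G)+Kn^{79/80}. \tag{20}$$

Now let the label $U(x)$ be a minimizer of $j_P(x,\mathcal L(G))+\mathsf D(G)$ over the set $\mathcal G$ of Lemma 2, with ties broken in a fixed order. Apply (20) to each $P_u$ with $G=u$. Then (8) and (9) give
$$\mathcal I(P)\le\log|\mathcal G|+\mathbb E\big[j_P(x,\mathcal L(U))+\mathsf D(U)\big]+Kn^{79/80}\le\overline{\mathcal I}(P)+Kn^{79/80}.$$

### C. Lower Bound

Start at $(s_q,S)=(1,0)$. For $k=q,\dots,1$, apply Lemma 5(b) at $s=s_k$ with $\delta_k=s_k-s_{k-1}$, separately to each conditional law produced so far. The side SNR always stays below $\mathcal L(I)\preceq\kappa I$.

This produces a combined label $U$ with $\mathrm{Ent}(U)\le Kq\epsilon n$, and matrices $0\prec Z_k\preceq I$ depending on $U$. Put
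$$G_U=s_0I+\sum_{k=1}^q\delta_kZ_k^2,$$
so that $0\prec G_U\preceq I$. Discarding the fading channel at $s_0$ only lowers the mutual information, and adding $s_0\mathcal L(I)$ to the side SNR raises it by at most $\kappa hn/2$. Hence
$$\mathcal I(P)\ge\mathbb E\Big[\mathcal J_{P_U}(\mathcal L(G_U))+\sum_{k=1}^q\frac{\delta_k}{2s_k}\|I-Z_k\|_F^2\Big]-Kn^{79/80}. \tag{21}$$

To bound the sum, apply (17) with $T=G_U^{-1}-I$ at every $s_k$:
$$\operatorname{Tr}G_UT+\sum_k\frac{\delta_k}{s_k}\|I-Z_k\|_F^2\ge s_0\operatorname{Tr}T+\sum_k\delta_k\mathcal H_{s_k}(T).$$
We have $\mathcal H_s(T)\le\operatorname{Tr}T$ for all $s$. For $s\in[s_{k-1},s_k]$, we also have
$$\mathcal H_s(T)\le(1+h)\mathcal H_{s_k}(T)\le\mathcal H_{s_k}(T)+hn/s.$$
Since $\int_0^1\mathcal H_s(T)\,ds=\log\det(I+T)$, it follows that
$$\begin{aligned}\sum_k\frac{\delta_k}{s_k}\|I-Z_k\|_F^2&\ge\log\det(I+T)-\operatorname{Tr}G_UT-hn\log(1/s_0)\\&=2\mathsf D(G_U)-hn\log(1/s_0).\end{aligned}$$

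Substitute this into (21), and use (9) and (19):
$$\mathcal I(P)\ge\mathbb E\big[j_P(x,\mathcal L(G_U))+\mathsf D(G_U)\big]-\mathrm{Ent}(U)-Kn^{79/80}\ge\overline{\mathcal I}(P)-Kn^{79/80}.$$
This completes the proof of Theorem 1. ∎

## Appendix D: Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2:* The minimum in (3) is at least $\overline{\mathcal I}(P)$, so only the reverse inequality is needed.

Let $0\preceq S\preceq\kappa I$. By (10), $j_P(x,S)$ is the difference of the two functions
$$\tfrac12x^\top Sx\qquad\text{and}\qquad\mathbb E_w\log\int e^{x^\top Sx'-\frac12x'^\top Sx'+w^\top S^{1/2}x'}P(dx').$$
Both are convex and $\kappa\sqrt n$-Lipschitz on the ball $\|x\|^2\le n$. By Talagrand's inequality [26], a convex $L$-Lipschitz function of independent, uniformly bounded vectors is sub-Gaussian about its mean with parameter $O(L)$. Therefore
$$\mathbb E\max_{G\in\mathcal G}\big|j_P(x,\mathcal L(G))-\mathcal J_P(\mathcal L(G))\big|\le K\sqrt{n\log(2|\mathcal G|)}\le Kn^{7/8}.$$
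Together with Lemma 2 and (11), this shows that the minimum in (3) is at most $\overline{\mathcal I}(P)+Kn^{7/8}$. Theorem 1 now gives (3).

The objective in (3) attains its minimum over all $G\succ0$, because $\mathsf D$ is coercive. Setting its gradient to zero gives (4), which forces $G\preceq I$. Thus the constrained and unconstrained minimizers coincide. ∎

*Proof of Corollary 1:* Let $E=\mathsf M_P(H^\top H)$. By (7), the gradient of $\mathcal J_P(H^\top H)$ with respect to $H$ is $HE$.

The matrix $HEH^\top$ is the MMSE matrix of the noise $w$, so $HEH^\top\preceq I$. Since $\|E\|\le n$, we get $\|HE\|_F^2\le n^2$. By (5), $\mathcal I(P;H)$ is therefore a $\sqrt{\kappa n}$-Lipschitz function of $(g_l)$. Gaussian concentration and Theorem 1 finish the proof. ∎

## References

[1] Z. Zhuang, A. Tang, X. Zhang, D. Xu, and S. Song, "A unified framework for characterizing general MIMO channels," arXiv:2610.08932, 2026.

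[2] W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim, and L. Pastur, "A new approach for mutual information analysis of large dimensional multi-antenna channels," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[3] W. Hachem, P. Loubaton, and J. Najim, "Deterministic equivalents for certain functionals of large random matrices," *Ann. Appl. Probab.*, vol. 17, 2007.

[4] A. S. Bandeira, M. T. Boedihardjo, and R. van Handel, "Matrix concentration inequalities and free probability," *Invent. Math.*, vol. 234, 2023.

[5] T. Tanaka, "A statistical-mechanics approach to large-system analysis of CDMA multiuser detectors," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[6] D. Guo and S. Verdú, "Randomly spread CDMA: Asymptotics via statistical physics," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[7] R. R. Müller, "Channel capacity and minimum probability of error in large dual antenna array systems with binary modulation," *IEEE Trans. Signal Process.*, vol. 51, 2003.

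[8] C.-K. Wen and K.-K. Wong, "Asymptotic analysis of spatially correlated MIMO multiple-access channels with arbitrary signaling inputs for joint and separate decoding," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[9] Y. Wu, C.-K. Wen, C. Xiao, X. Gao, and R. Schober, "Linear precoding for the MIMO multiple access channel with finite alphabet inputs and statistical CSI," *IEEE Trans. Wireless Commun.*, vol. 14, 2015.

[10] G. Reeves, "Additivity of information in multilayer networks via additive Gaussian noise transforms," in *Proc. Allerton Conf.*, 2017.

[11] G. Reeves and H. D. Pfister, "The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[12] J. Barbier, N. Macris, M. Dia, and F. Krzakala, "Mutual information and optimality of approximate message-passing in random linear estimation," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

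[13] J. Barbier, F. Krzakala, N. Macris, L. Miolane, and L. Zdeborová, "Optimal errors and phase transitions in high-dimensional generalized linear models," *Proc. Natl. Acad. Sci. USA*, vol. 116, 2019.

[14] J. Barbier, N. Macris, A. Maillard, and F. Krzakala, "The mutual information in random linear estimation beyond i.i.d. matrices," in *Proc. IEEE ISIT*, 2018.

[15] H.-B. Chen and J. Xia, "Limiting free energy of multi-layer generalized linear models," preprint, 2021.

[16] Y. Li, Z. Fan, S. Sen, and Y. Wu, "Random linear estimation with rotationally-invariant designs: Asymptotics at high temperature," *IEEE Trans. Inf. Theory*, vol. 70, 2024.

[17] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, vol. 19, 2008.

[18] R. Eldan, "Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation," *Probab. Theory Related Fields*, vol. 176, 2020.

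[19] J. Barbier and N. Macris, "The adaptive interpolation method: A simple scheme to prove replica formulas in Bayesian inference," *Probab. Theory Related Fields*, vol. 174, 2019.

[20] H.-B. Chen, J.-C. Mourrat, and J. Xia, "Statistical inference of finite-rank tensors," *Ann. H. Lebesgue*, vol. 5, 2022.

[21] M. Payaró and D. P. Palomar, "Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[22] G. Reeves, H. D. Pfister, and A. Dytso, "Mutual information as a function of matrix SNR for linear Gaussian channels," in *Proc. IEEE ISIT*, 2018.

[23] J. A. Tropp, "An introduction to matrix concentration inequalities," *Found. Trends Mach. Learn.*, vol. 8, 2015.

[24] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*. Springer, 1991.

[25] G. Pisier, "Probabilistic methods in the geometry of Banach spaces," in *Probability and Analysis*, Lecture Notes in Math. 1206. Springer, 1986.

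[26] M. Talagrand, "Concentration of measure and isoperimetric inequalities in product spaces," *Publ. Math. IHÉS*, vol. 81, 1995.
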